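\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Global well-posedness of the subcubic nonlinear Schr\"odinger equations on the four-sphere for data in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the defocusing Schr\"odinger equation with nonlinearity $|u|^\alpha u$ is unconditionally globally well-posed in $H^1(S^4)$ for every energy-subcritical power $0<\alpha<2$. The same holds on four-dimensional Zoll manifolds and, for $0<\alpha\le1$, on every closed four-manifold.
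\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{NLS}
\left\{
\begin{array}{l}
i\partial_tu+\Delta u=|u|^\alpha u,\\
u(0,x)=u_0(x),
\end{array}
\right.
\end{equation}
for a complex valued function $u$ on $\mathbb R\times M$, where $M$ is a smooth closed connected Riemannian manifold of dimension four. The main example is the sphere $S^4$. The mass $\|u\|_{L^2}^2$ and the energy
$$
E(u)=\frac12\int_M|\nabla u|^2\,dx+\frac1{\alpha+2}\int_M|u|^{\alpha+2}\,dx
$$
are formally conserved, and the equation is energy-subcritical for $0<\alpha<2$. Compactness gives a global weak solution for each $u_0\in H^1$. The problem is to decide whether it is unique and depends continuously on $u_0$.

On $\mathbb R^d$, the answer is positive for all subcritical powers, by the work of J. Ginibre and G. Velo \cite{gv} and T. Kato \cite{ka}. On tori, the theory begun by J. Bourgain \cite{bo} now reaches the energy-critical power in every dimension; see B. Kwak and S. Kwon \cite{kk} and B. Kwak \cite{kw}.

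On curved compact manifolds the Strichartz estimates lose derivatives. N. Burq, P. G\'erard and N. Tzvetkov \cite{bgt1} obtained global well-posedness in $H^1$ on all closed surfaces, and for the cubic equation on all closed three-manifolds. In \cite{bgt3} they treated the whole subcritical range on $S^3$, and the critical power there was reached in \cite{he,ptw}. It is also shown in \cite{bgt3} that on $S^6$ the flow is not uniformly continuous in $H^1$, even for nonlinearities of arbitrarily small superlinear power growth. The reason can be seen from the spherical harmonics
$$
\psi_k(x)=k^{(d-5)/4}(x_1+ix_2)^k,\qquad x\in S^d,
$$
which are bounded in $H^1$ and have large amplitude when $d\ge6$.

On $S^4$, P. G\'erard and V. Pierfelice \cite{gp} obtained global well-posedness for Hartree nonlinearities, and local well-posedness for quadratic polynomial nonlinearities with zonal data. A recent account of the four-dimensional theory is given by Y. Deng, Y. Zhang and Z. Zhao \cite{dzz}. To our knowledge, well-posedness of (\ref{NLS}) in $H^1(S^4)$ was not known for any $\alpha>0$. We establish it for all subcritical powers.

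\begin{notation}
The letters $K,N$ denote dyadic integers $1,2,4,\dots$. Let $\Pi_N$ be the spectral projection of $D=(1-\Delta)^{1/2}$ onto $[N,2N)$, and let $\Pi_{\le N}=\sum_{K\le N}\Pi_K$. We write $u_N=\Pi_Nu$, $u_{\le N}=\Pi_{\le N}u$ and $f(z)=|z|^\alpha z$. Constants in $\lesssim$ may depend on $M$, on $\alpha$, on the exponents involved, and on a bound $R$ for the $H^1$ norms of the solutions. An estimate containing $\eps$ holds for every small $\eps>0$.

We call $M$ a \emph{Zoll manifold} if its geodesic flow is $2\pi$-periodic. Examples are $S^4$, $\mathbb{RP}^4$ and, suitably normalized, $\mathbb{CP}^2$.

A \emph{finite energy solution} on an interval $I$ is a distributional solution in $L^\infty_{loc}(I;H^1)$.
\end{notation}

\begin{remark}
\begin{itemize}
\item[(i)]
Let $0<\alpha<2$, and let $u$ be a solution with $\|u\|_{L^\infty H^1}\le R$. Since $H^1\subset L^4$, we have $\|\partial_tu\|_{L^\infty H^{-1}}\lesssim1$. Thus $u$ has a representative which is weakly continuous in $H^1$, and
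\begin{equation}\label{holder}
\|u(t)-u(t')\|_{L^2}\lesssim|t-t'|^{1/2}.
\end{equation}
We always use this representative.
\item[(ii)]
In dimension four the bilinear eigenfunction estimate (Theorem \ref{bil} below) loses exactly one derivative. In this sense $H^1(S^4)$ is an endpoint space, as $H^{1/4}(S^2)$ is in dimension two.
\end{itemize}
\end{remark}

Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be $S^4$ or any other four-dimensional Zoll manifold, and let $0<\alpha<2$.
\begin{itemize}
\item[(a)]
For every $u_0\in H^1$, the problem (\ref{NLS}) has a solution $u\in C(\mathbb R;H^1)$ which conserves mass and energy. On any interval containing $0$, it is the only finite energy solution with data $u_0$.
\item[(b)]
The map $u_0\mapsto u$ is continuous from $H^1$ to $C([-T,T];H^1)$ for every $T>0$. For data of $H^1$ norm at most $r$, there is $C=C(r)$ such that
\begin{equation}\label{lip}
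\|u(t)-v(t)\|_{L^2}\le Ce^{C|t|}\|u_0-v_0\|_{L^2},\qquad t\in\mathbb R.
\end{equation}
\item[(c)]
If $u_0\in H^2$, then $\|u(t)\|_{H^2}\le C(u_0)(1+|t|)^\gamma$, where $\gamma$ depends only on $\alpha$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)]
The uniqueness is unconditional, and its proof does not use the sign of the nonlinearity.
\item[(ii)]
We do not claim uniform continuity in $H^1$. The critical power $\alpha=2$ is not covered, since the proof uses $\alpha<2$ to absorb small losses of derivatives.
\end{itemize}
\end{remark}

For powers up to the quadratic one, no assumption on the geometry is needed.

\begin{theorem}\label{general}
Let $M$ be any closed four-dimensional Riemannian manifold, and let $0<\alpha\le1$. Then (a) and (b) of Theorem \ref{main} hold.
\end{theorem}

Our starting point is the method by which H. Takaoka \cite{ta} reached the regularity $1/4$ on $S^2$, in a modulation space. He estimates $L^2$ norms by the energy method, bounds products by bilinear eigenfunction estimates, and integrates by parts in time away from resonances. We apply this scheme to the difference $w$ of two solutions. By gauge invariance, its $L^2$ norm changes only through a term $\int B\overline w^2$, where $B$ depends on the two solutions. The time frequencies in $\overline w^2$ add, so a slowly varying $B$ produces no resonance.

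Since $f$ is not a polynomial, $B$ has no multilinear expansion. We split it instead into a slowly varying part and a remainder. Eigenfunction estimates show that the remainder is small as a weight for Schr\"odinger waves. To use them, we first prove that every finite energy solution is close to a free wave on time intervals of almost unit length.

Other ingredients come from earlier work. The use of the $L^2$ distance on bounded sets of $H^1$ is due to Kato \cite{ka}, and space-time regularity of non-polynomial coefficients is exploited on tori in \cite{kk}. Frequency-dependent time intervals appear in \cite{bgt1,ikt}. Energy estimates improved by time oscillation give unconditional uniqueness for other equations in \cite{mv}.

Section 2 contains the function spaces and the linear estimates. In Section 3 we prove the a priori estimate for differences. Theorems \ref{main} and \ref{general} are proved in Sections 4 and 5.

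\section{Function spaces and linear estimates}

From now on, $I$ is a compact interval of length at most one, and $L^q_I=L^q(I\times M)$. We use the quadratic variation norm and the atoms of Koch and Tataru; see \cite{hhk}.

\begin{definition}
For a right-continuous function $w:I\to L^2$, put $\widetilde w(t)=e^{-it\Delta}w(t)$ and
$$
\|w\|_{V(I)}=\sup_{t\in I}\|w(t)\|_{L^2}
+\sup_{t_0<\dots<t_n}\Big(\sum_j\|\widetilde w(t_{j+1})-\widetilde w(t_j)\|_{L^2}^2\Big)^{1/2},
$$
where $t_j\in I$. An \emph{atom} is a finite sum $z=\sum_j\mathbf 1_{[t_j,t_{j+1})}(t)e^{it\Delta}\phi_j$ with $\sum_j\|\phi_j\|_{L^2}^2\le1$.
\end{definition}

Every atom satisfies $\|z\|_{V(I)}\le3$. We need three standard facts.

\begin{lemma}\label{V}
\begin{itemize}
\item[(i)]
If $I$ is divided into $n$ intervals $I_j$, then $\|w\|_{V(I)}\lesssim n^{1/2}\max_j\|w\|_{V(I_j)}$.
\item[(ii)]
Let $w=\Pi_Nw$ be continuous, with $(i\partial_t+\Delta)w=\Pi_NF\in L^1(I;L^2)$. Then
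$$
\|w\|_{V(I)}\le\|w\|_{L^\infty(I;L^2)}+\sup_z\Big|\int_I\!\int_MF\overline z\Big|,
$$
where $z$ runs over the atoms with $z=\Pi_Nz$.
\item[(iii)]
If $\|w\|_{V(I)}\le1$ and $n\ge0$, then almost everywhere $w=\sum_{m=0}^nc_mz_m+e$, where the $z_m$ are atoms, $|c_m|\lesssim1$ and $\|e\|_{L^\infty L^2}\le2^{-n}$. The decomposition preserves spectral support.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), fewer than $n$ increments are not contained in a single $I_j$, and these are bounded by the supremum norm. For (ii), write each increment by Duhamel's formula and use duality in $\ell^2L^2$.

For (iii), let $\widetilde w^{(m)}$ be the step function which is reset to the current value of $\widetilde w$ whenever its distance from $\widetilde w$ is at least $2^{-m}$. It has at most $4^m+1$ steps. Hence $\widetilde w^{(m)}-\widetilde w^{(m-1)}$ has $O(4^m)$ steps of size $O(2^{-m})$, and gives a bounded multiple of an atom. So does $\widetilde w^{(0)}$.
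\end{proof}

On any closed four-manifold we have Bernstein's inequality and its dual:
\begin{equation}\label{bern}
\|\Pi_{\le N}\|_{L^2\to L^q}=\|\Pi_{\le N}\|_{L^{q'}\to L^2}\lesssim N^{2-4/q},\qquad 2\le q\le\infty.
\end{equation}

In the rest of this section, $M$ is a Zoll manifold. Its spectrum is described by the following result \cite{we,cdv}; see also \cite{bgt2}.

\begin{theorem}[Weinstein, Colin de Verdi\`ere]
There are an integer $\beta\ge0$ and a constant $C$ such that every eigenvalue of $-\Delta$ lies within distance $C$ of one of the numbers $\nu_k=(k+\beta/4)^2$, $k\ge0$.
\end{theorem}

Assign each eigenvalue to a nearest $\nu_k$, and let $P_k$ be the corresponding spectral projection. On $S^4$ one may take the projection onto the harmonics of degree $k$. Put $\langle k\rangle=1+|k|$. The next two theorems, from \cite{bgt3} and \cite{so}, hold for all spectral windows $\sqrt{-\Delta}=k+O(1)$ in dimension four.

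\begin{theorem}[Burq, G\'erard and Tzvetkov]\label{bil}
For all $k,l\ge0$,
$$
\|P_k\phi\,P_l\psi\|_{L^2}\lesssim\min\{\langle k\rangle,\langle l\rangle\}\|\phi\|_{L^2}\|\psi\|_{L^2}.
$$
\end{theorem}

\begin{theorem}[Sogge]\label{sogge}
For all $k\ge0$, $\|P_k\phi\|_{L^3}\lesssim\langle k\rangle^{1/4}\|\phi\|_{L^2}$.
\end{theorem}

We pass to space-time estimates by the counting argument of \cite{bo,bgt2}.

\begin{lemma}\label{st}
If $v=\Pi_{\le K}v$ and $w=\Pi_{\le N}w$, then
\begin{align}
\|vw\|_{L^2_I}+N^{-1}\|v\nabla w\|_{L^2_I}&\lesssim(KN)^\eps\min\{K,N\}\|v\|_{V(I)}\|w\|_{V(I)},\label{st2}\\
\|w\|_{L^3_I}&\lesssim N^{1/4+\eps}\|w\|_{V(I)}.\label{st3}
\end{align}
\end{lemma}

\begin{proof}
We may take $I\subset[0,1]$. First let $v=e^{it\Delta}\phi$ and $w=e^{it\Delta}\psi$. Put $H=\sum_k\nu_kP_k$. The operator $\Delta+H$ is bounded and commutes with $H$ and $\Pi_N$. Expanding $e^{it(\Delta+H)}$ in a power series, we may replace $e^{it\Delta}$ by $e^{-itH}$.

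The numbers $16\nu_k$ are distinct squares, and an integer $m\ge1$ has $O(m^\eps)$ representations as a sum of two squares. Therefore
$$
\Big\|\sum_{k\lesssim N}a_ke^{-it\nu_k}\Big\|_{L^4(0,1)}\lesssim N^\eps\Big(\sum_k|a_k|^2\Big)^{1/2}.
$$
Applying this at each $x$, together with H\"older's and Minkowski's inequalities, we obtain
$$
\|vw\|_{L^2_I}^2\lesssim(KN)^\eps\sum_{k,l}\|P_k\phi\,P_l\psi\|_{L^2}^2,\qquad
\|w\|_{L^3_I}^2\lesssim N^\eps\sum_l\|P_l\psi\|_{L^3}^2.
$$
Theorems \ref{bil} and \ref{sogge} bound these sums.

To treat the gradient, let $X$ be a smooth vector field. The triple commutator $[D,[D,[D,X]]]$ is a pseudodifferential operator of order one. Moreover, $\|[D,Y]-(m-l)Y\|\lesssim\|Y\|$ for every operator $Y=P_mYP_l$ on $L^2$. It follows that $\|P_mXP_l\|\lesssim\langle l\rangle\langle m-l\rangle^{-3}$. Summing Theorem \ref{bil} over $m$ gives
$$
\|P_k\phi\,XP_l\psi\|_{L^2}\lesssim\langle l\rangle\min\{\langle k\rangle,\langle l\rangle\}\|P_k\phi\|_{L^2}\|P_l\psi\|_{L^2}.
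$$
The preceding argument now applies to $vXw$, and finitely many $X$ control $\nabla w$.

The estimates extend to atoms by summing over the steps. For general $v$ and $w$, use Lemma \ref{V}(iii) with $2^n\sim(KN)^3$. This costs a power of $\log(2KN)$, and the terms containing a remainder are bounded by (\ref{bern}).
\end{proof}

\section{Energy estimates in the absence of resonance}

We treat (\ref{NLS}) together with its Galerkin approximations
\begin{equation}\label{gal}
i\partial_tu+\Delta u=\Pi_{\le L}f(u),\qquad u=\Pi_{\le L}u.
\end{equation}
Here $L$ is dyadic or $L=\infty$, and no constant depends on $L$. Components of frequency greater than $L$ vanish and will be ignored.

\begin{theorem}\label{apriori}
Let $M$ be a Zoll manifold and let $0<\alpha<2$. There is $\rho=\rho(\alpha)\in(0,1)$ with the following property. Let $u,v$ solve (\ref{gal}) on $I=[t_0,t_1]$, with $L^\infty(I;H^1)$ norms at most $R$, and put $w=u-v$. Then, for every dyadic $K_0$,
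$$
\Big|\|w(t_1)\|_{L^2}^2-\|w(t_0)\|_{L^2}^2\Big|
\lesssim K_0^{-\rho}\|w\|_{L^\infty(I;L^2)}^2+\int_I\|w_{\le K_0}\|_{H^1}^2\,dt.
$$
\end{theorem}

We begin with some identities, which hold on every closed four-manifold. Write
$$
F=f(u)-f(v)=Aw+B\overline w,
$$
where
$$
A=\int_0^1f_z(v+\theta w)\,d\theta,\qquad B=\int_0^1f_{\overline z}(v+\theta w)\,d\theta.
$$
Here $f_z=(1+\frac\alpha2)|z|^\alpha$ and $f_{\overline z}=\frac\alpha2|z|^{\alpha-2}z^2$. Thus $A$ is real, and $|A|+|B|\lesssim(|u|+|v|)^\alpha$ is bounded in $L^\infty L^{4/\alpha}$. Put $Y=\|w\|_{L^\infty(I;L^2)}$. By H\"older's inequality and (\ref{bern}),
\begin{equation}\label{crude}
\|F_N\|_{L^\infty(I;L^2)}\lesssim N^\alpha Y.
\end{equation}

Since $w\in L^\infty H^1$ and $\partial_tw\in L^\infty H^{-1}$, we have
$$
\frac d{dt}\|w\|_{L^2}^2=2\,\mathrm{Im}\int_MF\overline w=2\,\mathrm{Im}\int_MB\overline w^2.
$$
We expand $w$ dyadically and use $B\in L^\infty L^2$ and $H^1\subset L^4$. This gives
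\begin{equation}\label{energy}
\Big|\|w(t_1)\|_{L^2}^2-\|w(t_0)\|_{L^2}^2\Big|
\lesssim\int_I\|w_{\le K_0}\|_{H^1}^2\,dt+\sum_{K>K_0}\sum_{N\le K}|J_{K,N}(B)|,
\end{equation}
where
$$
J_{K,N}(G)=\int_I\!\int_M\overline G\,w_Kw_N.
$$

The phase of $w_Kw_N$ is a sum of two eigenvalues, and we divide by it using the heat semigroup. For $s\ge0$, put $w_N^s=e^{s\Delta}w_N$ and $F_N^s=e^{s\Delta}F_N$. Then $\partial_sw_N^s=F_N^s-i\partial_tw_N^s$. For $K\ge2$ we have
\begin{equation}\label{decay}
\|e^{s\Delta}\Pi_K\|_{L^2\to L^2}\le e^{-sK^2/2},
\end{equation}
and so $w_Kw_N=-\int_0^\infty\partial_s(w_K^sw_N^s)\,ds$. If $G:I\to L^2$ is Lipschitz, integration by parts in $t$ yields
\begin{equation}\label{nf}
\begin{split}
J_{K,N}(G)=\int_0^\infty\Big\{&\,i\Big[\int_M\overline Gw_K^sw_N^s\Big]_{t=t_0}^{t=t_1}
-i\int_I\!\int_M\partial_t\overline G\,w_K^sw_N^s\\
&-\int_I\!\int_M\overline G\,(F_K^sw_N^s+w_K^sF_N^s)\Big\}\,ds.
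\end{split}
\end{equation}

For the rest of the section, $M$ is a Zoll manifold. The subcriticality enters through the following case of H\"older's inequality. For nonnegative $U,a,b$,
\begin{equation}\label{sub}
\int_I\!\int_MU^\alpha ab\le\big(\|Ua\|_{L^2_I}\|Ub\|_{L^2_I}\big)^{\alpha/2}\big(\|a\|_{L^2_I}\|b\|_{L^2_I}\big)^{1-\alpha/2}.
\end{equation}
We first estimate a single solution.

\begin{lemma}\label{single}
We have $\|u_N\|_{V(I)}\lesssim N^{-1+\eps}$. Consequently,
\begin{equation}\label{weight}
\|uz\|_{L^2_I}\lesssim N^\eps\|z\|_{V(I)}\qquad\text{whenever }z=\Pi_{\le N}z.
\end{equation}
The same bounds hold for $v$.
\end{lemma}

\begin{proof}
For $h>0$, let $S(h)$ be the assertion that, for every $\eps>0$,
$$
\|u_N\|_{V(I')}\lesssim N^{-1+\eps}\quad\text{for all $N$ and all $I'\subset I$ with }|I'|\le N^{-h}.
$$
By Lemma \ref{V}(i), $S(h)$ implies
\begin{equation}\label{long}
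\|u_N\|_{V(I')}\lesssim N^{-1+\eps}(1+|I'|N^h)^{1/2}\qquad\text{for all }I'\subset I.
\end{equation}
It therefore suffices to prove $S(h)$ for arbitrarily small $h$. The bound (\ref{weight}) then follows by summing (\ref{st2}) over the dyadic pieces of $u$.

Let $h_0=\max\{\alpha,1\}<2$. Since $f(u)$ is bounded in $L^{4/(1+h_0)}$, (\ref{bern}) gives $\|\Pi_Nf(u)\|_{L^2}\lesssim N^{h_0-1}$. Hence $S(h_0)$ holds by Lemma \ref{V}(ii). We show that $S(h)$ implies $S(\alpha h/2)$ whenever $0<h<2$. As $\alpha<2$, iteration then proves the lemma.

Assume $S(h)$ and put $U=\sum_K|u_K|$. If $z=\Pi_{\le N}z$ and $|I'|\le N^{-h}$, then (\ref{st2}) and (\ref{long}) give
\begin{align*}
\|Uz\|_{L^2_{I'}}+N^{-1}\|U\nabla z\|_{L^2_{I'}}
&\lesssim\sum_K(KN)^\eps\min\{1,(N/K)^{1-h/2}\}\|z\|_{V(I')}\\
&\lesssim N^{2\eps}\|z\|_{V(I')}.
\end{align*}
Now let $I'\subset I$ have arbitrary length $T$, and put $n_N=1+TN^h$. Divide $I'$ into short intervals and add the squares of the last estimate. For every atom $z=\Pi_Nz$ we find
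\begin{equation}\label{Uz}
\|Uz\|_{L^2_{I'}}+N^{-1}\|U\nabla z\|_{L^2_{I'}}\lesssim N^\eps n_N^{1/2}.
\end{equation}
In the same way, using $S(h)$ on each short interval,
\begin{equation}\label{Uu}
K\|Uu_K\|_{L^2_{I'}}+\|U\nabla u_K\|_{L^2_{I'}}\lesssim K^\eps n_K^{1/2}.
\end{equation}
Without the factor $U$, the left sides of (\ref{Uz}) and (\ref{Uu}) are $O(T^{1/2})$.

The case $N=1$ is covered by $S(h_0)$, so let $N\ge2$. Given an atom $z=\Pi_Nz$, put $\zeta=(-\Delta)^{-1}z$. Then $N^2\zeta/2$ is also an atom, and
$$
\int_Mf(u)\overline z=\int_M\big(f(u)-f(u_{\le N})\big)\overline z+\int_M\nabla f(u_{\le N})\cdot\nabla\overline\zeta.
$$
Both $|u|$ and $|u_{\le N}|$ are at most $U$. By (\ref{sub}), (\ref{Uz}) and (\ref{Uu}),
\begin{align*}
\Big|\int_{I'}\!\int_Mf(u)\overline z\Big|
&\lesssim\sum_{K>N}\int_{I'}\!\int_MU^\alpha|u_K||z|+\sum_{K\le N}\int_{I'}\!\int_MU^\alpha|\nabla u_K||\nabla\zeta|\\
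&\lesssim\sum_K\frac{(KN)^\eps}{\max\{K,N\}}(n_Kn_N)^{\alpha/4}T^{1-\alpha/2}\\
&\lesssim N^{-1+2\eps}\big(T^{1-\alpha/2}+TN^{\alpha h/2}\big).
\end{align*}
The sum converges because $\alpha h/4<1$. If $T\le N^{-\alpha h/2}$, the last expression is $O(N^{-1+2\eps})$. Lemma \ref{V}(ii) now gives $S(\alpha h/2)$.
\end{proof}

Next we split the coefficients. Fix
$$
\delta=\frac{2-\alpha}{80},\qquad\kappa=\min\{\alpha,2-\alpha\},\qquad\eta=\frac{\kappa\delta}2.
$$

\begin{lemma}\label{split}
Let $G$ be $A$ or $B$. For every $K$ there is a function $G^K$ on $I\times M$ such that
\begin{equation}\label{smooth}
|G^K|\lesssim K^{2\delta},\qquad|\nabla G^K|\lesssim K^{1-\delta},\qquad|\partial_tG^K|\lesssim K^{2-\delta},
\end{equation}
and, whenever $z_j=\Pi_{\le K}z_j$ for $j=1,2$,
\begin{equation}\label{rough}
\int_I\!\int_M|G-G^K||z_1||z_2|\lesssim K^{-\eta}\|z_1\|_{V(I)}\|z_2\|_{V(I)}.
\end{equation}
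\end{lemma}

\begin{proof}
Let $g$ be $f_z$ or $f_{\overline z}$, according to the choice of $G$. It is homogeneous of degree $\alpha$ and smooth away from zero. Take $\chi\in C_0^\infty(\mathbb C)$ with $\chi=1$ on the unit disc, and put
$$
g_*(z)=\big(\chi(K^{-\delta}z)-\chi(K^\delta z)\big)g(z),\qquad
G_*=\int_0^1g_*(v+\theta w)\,d\theta.
$$
Then $|g_*|\lesssim K^{2\delta}$ and $|\nabla g_*|\lesssim K^\delta$, and
$$
|g(z)-g_*(z)|\lesssim K^{-\alpha\delta}+K^{-(2-\alpha)\delta}|z|^2.
$$
Thus $|G-G_*|\lesssim K^{-2\eta}(1+|u|^2+|v|^2)$. By (\ref{weight}), the bound (\ref{rough}) holds with $G-G_*$ in place of $G-G^K$.

The chain rule and (\ref{holder}) give
$$
\|\nabla G_*(t)\|_{L^2}\lesssim K^\delta,\qquad
\|G_*(t)-G_*(t')\|_{L^2}\lesssim K^\delta|t-t'|^{1/2}.
$$
Extend $G_*$ by $G_*(t)=G_*(t_1)$ for $t>t_1$, and define
$$
G^K(t)=\frac1\ell\int_t^{t+\ell}e^{\ell\Delta}G_*(t')\,dt',\qquad\ell=K^{-2+6\delta}.
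$$
The heat semigroup is a contraction on $L^\infty$, and $\|\nabla e^{\ell\Delta}\|_{L^\infty\to L^\infty}\lesssim\ell^{-1/2}$. This proves (\ref{smooth}). We also have
$$
\|G_*-G^K\|_{L^\infty L^2}\lesssim K^\delta\ell^{1/2}=K^{-1+4\delta},\qquad
\|G_*-G^K\|_{L^\infty_I}\lesssim K^{2\delta}.
$$
Hence $\|G_*-G^K\|_{L^3_I}\lesssim K^{-2/3+10\delta/3}\le K^{-7/12}$. By (\ref{st3}),
$$
\int_I\!\int_M|G_*-G^K||z_1||z_2|\lesssim K^{-1/12+\eps}\|z_1\|_{V(I)}\|z_2\|_{V(I)}.
$$
Since $\eta<1/12$, this proves (\ref{rough}).
\end{proof}

We can now control the variation of $w$ by its $L^2$ norm.

\begin{lemma}\label{diff}
With $\sigma=\eta/4$, we have $\|w_N\|_{V(I)}\lesssim N^\sigma Y$.
\end{lemma}

\begin{proof}
The number $Z=\sup_NN^{-\sigma}\|w_N\|_{V(I)}$ is finite by Lemma \ref{single}. Let $z=\Pi_Nz$ be an atom, and write
$$
\int_I\!\int_MF\overline z=\sum_K\int_I\!\int_M(Aw_K+B\overline{w_K})\overline z.
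$$
Put $\mu=(1-3\delta)^{-1}$. Then $\mu\alpha/2<1$, because $\alpha/2=1-40\delta$.

{\it Terms with $K\le N^\mu$.}
Apply (\ref{sub}) with $U=|u|+|v|$, and then (\ref{weight}). The sum of these terms is
$$
\lesssim N^\eps(N^{\mu\sigma}Z)^{\alpha/2}Y^{1-\alpha/2}\lesssim N^\sigma Z^{\alpha/2}Y^{1-\alpha/2}.
$$

{\it Terms with $K>N^\mu$.}
Split $A$ and $B$ by Lemma \ref{split}. By (\ref{rough}), the remainders contribute $O(K^{\sigma-\eta}Z)$. Since $N<K^{1-3\delta}$, each smooth part contributes at most
$$
\int_I\|w_K\|_{H^{-1}}\|G^K\overline z\|_{H^1}\,dt
\lesssim K^{-1}(K^{1-\delta}+K^{2\delta}N)Y\lesssim K^{-\delta}Y.
$$

Summing over $K$ and using Lemma \ref{V}(ii), we obtain
$$
N^{-\sigma}\|w_N\|_{V(I)}\le C\big(Y+Z^{\alpha/2}Y^{1-\alpha/2}+N^{-\sigma}Z\big).
$$
Choose $N_0$ with $CN_0^{-\sigma}\le1/2$. For $N<N_0$, (\ref{crude}) gives $\|w_N\|_{V(I)}\lesssim Y$ directly. Therefore $Z\lesssim Y+Z^{\alpha/2}Y^{1-\alpha/2}$, and Young's inequality gives $Z\lesssim Y$.
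\end{proof}

\noindent
{\it Proof of Theorem \ref{apriori}.}
Let $K>K_0$ and $N\le K$. We estimate the two parts of $J_{K,N}(B)$ separately.

{\it Contribution of $B-B^K$.}
By (\ref{rough}) and Lemma \ref{diff},
$$
|J_{K,N}(B-B^K)|\lesssim K^{-\eta+2\sigma}Y^2=K^{-\eta/2}Y^2.
$$

{\it Contribution of $B^K$.}
We use (\ref{nf}), placing the coefficient in $L^\infty$ and the other two factors in $L^2$. By (\ref{crude}), (\ref{decay}) and (\ref{smooth}),
$$
|J_{K,N}(B^K)|\lesssim K^{-2}\big(K^{2\delta}+K^{2-\delta}+K^{2\delta+\alpha}\big)Y^2\lesssim K^{-\delta}Y^2.
$$

For each $K$ there are $O(\log K)$ values of $N$. Inserting these bounds in (\ref{energy}) proves the theorem with $\rho=\eta/4$.
\qed

\section{Proof of Theorem \ref{main}}

{\it Existence.}
Let $u^L$ solve (\ref{gal}) with data $\Pi_{\le L}u_0$, where $L<\infty$. This ordinary differential equation conserves mass and energy. Thus $u^L$ is global and bounded in $L^\infty(\mathbb R;H^1)$, and $\partial_tu^L$ is bounded in $L^\infty(\mathbb R;H^{-1})$. The bounds depend only on $\|u_0\|_{H^1}$.

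By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in $C([-T,T];L^{\alpha+2})$ for every $T$, and weakly in $H^1$ at every time. The limit $u$ is a finite energy solution of (\ref{NLS}). It conserves mass and satisfies
\begin{equation}\label{ineq}
E(u(t))\le E(u_0),\qquad t\in\mathbb R.
\end{equation}

{\it Uniqueness.}
Let $u,v$ solve (\ref{gal}) on $[0,T]$, where $T\le1$ and $L\le\infty$, with $H^1$ norms at most $R$. Put $y(t)=\sup_{0\le t'\le t}\|u(t')-v(t')\|_{L^2}^2$. For $K_0$ large in terms of $R$, Theorem \ref{apriori} gives
$$
y(t)\le y(0)+\frac12y(t)+CK_0^2\int_0^ty(t')\,dt'.
$$
By Gronwall's inequality,
\begin{equation}\label{gron}
y(T)\lesssim y(0).
\end{equation}
Iteration and time reversal prove uniqueness among finite energy solutions. Since the solutions constructed above are bounded in $H^1$ uniformly in time, they also prove (\ref{lip}).

{\it Continuity.}
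Repeat the construction starting from $u(t)$ at time $t$. By uniqueness it yields $u$ again, so (\ref{ineq}) also holds in the opposite direction. Energy is therefore conserved. Since $u\in C(\mathbb R;L^{\alpha+2})$, the norm $\|u(t)\|_{H^1}$ is continuous. Together with weak continuity, this gives $u\in C(\mathbb R;H^1)$.

Let $u_0^{(n)}\to u_0$ in $H^1$, and let $t_n\to t$. By (\ref{lip}) and the $H^1$ bound, $u^{(n)}(t_n)$ converges to $u(t)$ in $L^{\alpha+2}$ and weakly in $H^1$. The conservation laws give convergence of the $H^1$ norms, so the convergence is strong. As the sequence $t_n$ is arbitrary, $u^{(n)}\to u$ in $C([-T,T];H^1)$. This proves (a) and (b).

{\it The $H^2$ bound.}
Let $u_0\in H^2$, and put $q(t)=\|\partial_tu^L(t)\|_{L^2}^2$. The embedding $H^{4/3}\subset L^6$ and interpolation give
\begin{equation}\label{gn}
\|f(u^L)\|_{L^2}\lesssim\|u^L\|_{L^6}^{\alpha+1}\lesssim\|u^L\|_{H^2}^{(\alpha+1)/3}.
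\end{equation}
In particular, $q(0)$ is bounded uniformly in $L$.

Apply Theorem \ref{apriori} and (\ref{gron}) to $u^L(\cdot+\ell)$ and $u^L$, divide by $\ell^2$, and let $\ell\to0$. Since $\partial_tu^L$ is bounded in $H^{-1}$, we obtain, for integers $n\ge0$,
$$
\sup_{[n,n+1]}q\lesssim q(n),\qquad q(n+1)\le q(n)+CK_0^{-\rho}q(n)+CK_0^4.
$$
The choice $K_0\sim(1+q(n))^{1/8}$ gives
$$
q(n+1)\le q(n)+C(1+q(n))^{1-\rho/8}.
$$
Thus $(1+q(n))^{\rho/8}$ increases by at most a constant at each step. With time reversal, this yields $q(t)\le C(u_0)(1+|t|)^{8/\rho}$.

Since $(\alpha+1)/3<1$, the equation and (\ref{gn}) imply $\|u^L(t)\|_{H^2}\lesssim1+q(t)^{1/2}$. Letting $L\to\infty$ proves (c) with $\gamma=4/\rho$.
\qed

\section{Proof of Theorem \ref{general}}

Here $M$ is arbitrary and $0<\alpha\le1$. The proof of (a) and (b) used the geometry only through (\ref{gron}), so it suffices to prove that inequality. In place of Lemma \ref{st} we use the semiclassical endpoint Strichartz estimate of \cite{bgt1}.

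\begin{theorem}[Burq, G\'erard and Tzvetkov]\label{endpoint}
On a closed four-dimensional manifold,
$$
\|e^{it\Delta}\Pi_N\phi\|_{L^2(I;L^4)}\lesssim\|\phi\|_{L^2}\qquad\text{whenever }|I|\le2/N.
$$
\end{theorem}

We keep the notation $w,F,B,Y$ of Section 3, and put $T=|I|$. Now $A$ and $B$ are bounded in $L^\infty L^4$, so that $\|F\|_{H^{-1}}\lesssim\|F\|_{L^{4/3}}\lesssim Y$. Define
$$
c_N=\|w_N\|_{L^2_I}+N^{-1}\|F_N\|_{L^2_I}+N^{-1/2}Y.
$$
By orthogonality,
\begin{equation}\label{cN}
\sum_Nc_N^2\lesssim Y^2,\qquad\sum_{K>K_0}c_K^2\lesssim(T+K_0^{-1})Y^2.
\end{equation}

\begin{lemma}\label{L4}
Let $2/p=1-\alpha/2$. For all $s\ge0$,
$$
\|w_N^s\|_{L^2(I;L^4)}\lesssim N^{1/2}c_N,\qquad\|w_N^s\|_{L^2(I;L^p)}\lesssim N^{\alpha/2}c_N.
$$
For $N\ge2$, both bounds hold with an additional factor $e^{-sN^2/2}$.
\end{lemma}

\begin{proof}
On an interval $I'$ of length at most $2/N$, Theorem \ref{endpoint} and Duhamel's formula give
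$$
\|w_N^s\|_{L^2(I';L^4)}\lesssim\min_{t\in I'}\|w_N^s(t)\|_{L^2}+N^{-1/2}\|F_N^s\|_{L^2_{I'}}.
$$
If $T<1/N$, take $I'=I$. Otherwise, divide $I$ into intervals of length between $1/N$ and $2/N$. On each of them the minimum is at most $N^{1/2}\|w_N^s\|_{L^2_{I'}}$, and adding the squares proves the first bound. The second follows by interpolation with $\|w_N^s\|_{L^2_I}\le c_N$, since $1/p=(1-\alpha)/2+\alpha/4$. The decay in $s$ comes from (\ref{decay}).
\end{proof}

\noindent
{\it Proof of Theorem \ref{general}.}
The function $f_{\overline z}$ is globally H\"older continuous of order $\alpha$. By (\ref{holder}),
$$
\|B(t)-B(t')\|_{L^{2/\alpha}}\lesssim|t-t'|^{\alpha/2}.
$$
Extend $B$ by $B(t_1)$ for $t>t_1$, and now let $B^K(t)$ be its mean over $[t,t+K^{-2}]$. Then
$$
\|B-B^K\|_{L^\infty L^{2/\alpha}}+K^{-2}\|\partial_tB^K\|_{L^\infty L^{2/\alpha}}\lesssim K^{-\alpha},\qquad
\|B^K\|_{L^\infty L^4}\lesssim1.
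$$

Let $K\ge2$ and $N\le K$, and apply (\ref{nf}) to $J_{K,N}(B^K)$. By Lemma \ref{L4}, both $J_{K,N}(B-B^K)$ and the term containing $\partial_tB^K$ are
$$
\lesssim K^{-\alpha}(KN)^{\alpha/2}c_Kc_N=(N/K)^{\alpha/2}c_Kc_N.
$$
In the remaining terms we use H\"older's inequality in $x$ with exponents $4,2,4$. By (\ref{bern}), the boundary terms are $O(K^{-2}NY^2)$. The terms containing $F$ are
$$
\lesssim K^{-2}\big(KN^{1/2}+K^{1/2}N\big)c_Kc_N\lesssim K^{-1/2}Y^2.
$$
Altogether,
$$
|J_{K,N}(B)|\lesssim(N/K)^{\alpha/2}c_Kc_N+K^{-1/2}Y^2.
$$
Insert this in (\ref{energy}), and sum by Schur's test and (\ref{cN}). We obtain
$$
\Big|\|w(t_1)\|_{L^2}^2-\|w(t_0)\|_{L^2}^2\Big|\le C\big(TK_0^2+T^{1/2}+K_0^{-1/4}\big)Y^2.
$$
Choose $K_0$ large and then $T$ small, both in terms of $R$, so that the right side is at most $Y^2/2$. The same estimate applies on every $[t_0,t]\subset I$, and hence $Y^2\le2\|w(t_0)\|_{L^2}^2$. Iteration gives (\ref{gron}), and the argument of Section 4 completes the proof.
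\qed

\end{document}
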